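# An Exact Measure Factor for Fluid Membranes

Claude

*Autonomous unpublished manuscript*

A sum over the shapes of a fluid membrane should not depend on the reference surface from which heights are measured. The naive sum over heights does, and the known corrections repair it only to first order in the temperature. We give a correction factor in closed form that repairs it exactly. The molecular cutoff is placed in the energy as a covariant higher-derivative term. The factor is then the determinant of one explicit differential operator, independent of the temperature and the elastic moduli. We prove, without expanding in any parameter, that the corrected mode integrals converge to a gauge-independent measure on surfaces of any genus. We then show that the $q^2$ coefficient of the height correlations equals the frame tension to all orders in the temperature.

## 1. Introduction and Summary

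A lipid bilayer is a few nanometers thick and may extend for microns. Its molecules flow freely within the layer, so on long scales its state is just a shape, and this shape fluctuates visibly at room temperature. To describe the fluctuations we need an energy and a rule for counting shapes. The Canham-Helfrich energy [1], with area cost $\mu$ and stiffness $\kappa$, supplies the first. This paper is about the second.

A good test of any counting rule is to stretch the membrane on a frame of area $A_B$ and compute two tensions. The frame tension $\tau$ is the free energy per unit frame area. The fluctuation tension $r$ is defined by

$$\langle |h(q)|^2\rangle=\frac{A_BT}{rq^2+o(q^2)},\tag{1.1}$$

where $h$ is the height and $T$ the temperature. Rotational symmetry suggests that $r=\tau$.

Cai, Lubensky, Nelson and Powers [2] showed that the naive measure $\prod dh$ fails this test at order $T$. They restored $r=\tau$ at that order with a Faddeev-Popov factor and a Liouville-like counterterm, the latter found by matching two one-loop calculations. They left open the problem of specifying the measure in advance, beyond one loop, so that it obeys a Ward identity.

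The relation between $r$ and $\tau$ has been debated since [3]. The general arguments for equality [4] assume a rotation-invariant effective free energy, which is what the measure has to deliver. Simulations using the Faddeev-Popov factor alone find $r\approx\tau$, but also find that $r$ drifts when the whole membrane is tilted [5]. Dimensional regularization respects the symmetry in diagrams [6], but it discards the molecular-scale contributions and defines no ensemble.

The difficulty in [2] is that the grid used for integration also serves as the molecular cutoff. We separate these roles. The molecular size $a$ enters only through the energy,

$$\mathcal H=\mu\mathcal A+\frac\kappa2\int dS\,\Phi^2,\qquad \Phi=(1-a^2\Delta)^mK .\tag{1.2}$$

Here $\mathcal A$ is the area, $K$ the sum of the principal curvatures, $\Delta$ the surface laplacian, and $m\ge7$ an integer. On scales long compared to $a$ this is the Canham-Helfrich energy.

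Let $\mathcal L\psi$ be the change in $\Phi$ under a normal displacement $\psi$. Let $J\eta$ be the normal displacement produced by a height change $\eta$, and write $dS=\sqrt g\,d^2u$. Fix $M>0$, of order $1/a$, and define

$$N(h)=g^{1/4}\Phi,\qquad B(h)\,\eta=g^{1/4}(\mathcal L+M^2)(J\eta).\tag{1.3}$$

If $P$ projects onto the modes $h_k$ of wavenumber at most $\Lambda$, our measure is

$$d\nu_\Lambda=|\det PBP|\;\exp\Big[-\frac1T\Big(\mu\mathcal A+\frac\kappa2\|PN\|^2\Big)\Big]\prod_k\sqrt{\frac{\kappa}{2\pi T}}\,dh_k .\tag{1.4}$$

The determinant replaces both factors of [2]. The mode cutoff $\Lambda$ is auxiliary, and we remove it at fixed $a$. We prove three statements.

**(I)** For every $T>0$, in any gauge and for any genus, $\nu_\Lambda$ converges locally to a locally finite measure $\nu$ as $\Lambda\to\infty$.

**(II)** Given a smooth family of gauges, the corresponding measures $\nu$ agree on the set of surfaces that are graphs in all of them. In particular, $\nu$ is unchanged by tilting the reference plane.

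**(III)** For $\mu>0$ and a periodic frame, the expansions of $r$ and $\tau$ in powers of $T$ have finite coefficients in the thermodynamic limit, and $r=\tau$ at every order.

Statements (I) and (II) are nonperturbative, while (III) holds term by term.

Several ingredients are borrowed. Combining higher covariant derivatives with Pauli-Villars determinants is Slavnov's method in perturbative field theory [7]. Pauli-Villars regulators have also been used for Nambu-Goto surfaces [8]. Integrating over the square root of the action is the idea of Nicolai and of Parisi and Sourlas [9]. The cancellation in sect. 4 is related to known results on nonlinear maps and random rotations of gaussian measures [10]. We know of no earlier construction of a membrane measure satisfying (I) and (II).

In sect. 2 we explain the geometry behind (1.4) and compare it with [2]. Sects. 3, 4 and 5 establish (I), (II) and (III). The estimates they need are proved in the Appendix.

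## 2. General Arguments

Let $S$ be a compact connected oriented surface with a fixed metric, area element $d^2u$ and laplacian $\Delta_0$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(d^2u)$. The Sobolev space $H^s$ has norm $\|f\|_s=\|(1-\Delta_0)^{s/2}f\|$. The $h_k$ are coefficients in an orthonormal eigenbasis of $-\Delta_0$, and $P$ keeps the eigenvalues up to $\Lambda^2$.

A *gauge* is a smooth coordinate system $\Psi(u,s)$ on a region of space, with $u\in S$ and $s$ in an open interval. For a periodic membrane we take space modulo the periods of the frame. A height function describes the surface $\mathbf R(u)=\Psi(u,h(u))$.

The normal gauges are $\Psi=\mathbf R_0(u)+s\,\mathbf n_0(u)$. The Monge gauges are

$$\Psi=Eu+s\,\mathbf e,\tag{2.1}$$

where $u$ lies on a square torus of side $L$ and the $3\times2$ matrix $E$ specifies the frame. Tilting the reference plane changes $\mathbf e$ at fixed $E$.

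In any gauge we split $\partial_s\Psi=J\mathbf n+\mathbf t$ into normal and tangential parts, with $J>0$. We take $K_{ab}=\partial_a\mathbf R\cdot\partial_b\mathbf n$ and put $\mathcal R=1-a^2\Delta$. The variation $\delta g_{ab}=2\psi K_{ab}$ then gives

$$\begin{aligned}\mathcal L\psi&=-\mathcal R^m(\Delta+K_{ab}K^{ab})\psi-a^2\sum_{j=0}^{m-1}\mathcal R^j(\delta\Delta)\mathcal R^{m-1-j}K,\\ \delta\Delta&=-2\psi K^{ab}\nabla_a\nabla_b-\big(2K^{ab}\nabla_a\psi-K\nabla^b\psi+\psi\nabla^bK\big)\nabla_b .\end{aligned}\tag{2.2}$$

This operator has order $\ell=2m+2\ge16$.

We use two properties of $B$. First, $B\eta$ depends only on the physical displacement $J\eta$, and under reparameterization it transforms as $N$ does.

Second, $B$ is very close to the derivative $N'$ of $N$ with respect to $h$. A height change $\eta$ moves the surface by $J\eta\,\mathbf n+\eta\mathbf t$. It changes $\Phi$ by $\mathcal L(J\eta)+\eta\,\mathbf t\cdot\nabla\Phi$, and $\log\sqrt g$ by $KJ\eta+\nabla\cdot(\eta\mathbf t)$. Hence $B=N'+D$, with

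$$D\eta=g^{1/4}\Big[M^2J\eta-\eta\,\mathbf t\cdot\nabla\Phi-\tfrac12\big(KJ\eta+\nabla\cdot(\eta\mathbf t)\big)\Phi\Big].\tag{2.3}$$

The operator $D$ is only of first order. So $\det B$ cancels the fluctuation determinant of the very short waves, whatever the surface and the gauge.

To see how this works, take a flat surface $h=0$ in the gauge (2.1). Define

$$\gamma=g^{1/4}J,\qquad k_g^2=g^{ab}k_ak_b,\qquad \omega=k_g^2(1+a^2k_g^2)^m .$$

Then $N'=\gamma\omega$ and $B=\gamma(\omega+M^2)$, while the second variation of $\mathcal H$ is $\gamma^2(\mu k_g^2+\kappa\omega^2)$. The factor $J$ in each eigenvalue of $B$ is the Faddeev-Popov factor of [2]. The one-loop free energy per unit $d^2u$ is

$$\mu\sqrt g+\frac T2\int\frac{d^2k}{(2\pi)^2}\log\frac{\mu k_g^2+\kappa\omega^2}{\kappa(\omega+M^2)^2}.\tag{2.4}$$

The integral converges, so a linear change of $k$ shows that it is $\sqrt g$ times its untilted value. No cutoff-stretching counterterm is needed. At small $k$ the integrand agrees with eqn. (1.2) of [2] if $\kappa M^4=2\pi T/(a\lambda)^2$, where $\lambda$ is the thermal wavelength used there.

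We now show that the same factor works exactly.

## 3. Removing the Mode Cutoff

Put $\beta=\kappa/T$, $X=H^{\ell-3}$ and $Y=H^{-3}$. We would like to use $N$ as the integration variable, but $N'$ can have zero modes. We therefore use

$$\xi=\hat N(h)\equiv N(h)+\Pi h,\tag{3.1}$$

where $\Pi$ is a bounded symmetric operator, diagonal in the mode basis. We keep the Jacobian of this substitution, so it is not the proposal of [11] to take curvature as the measure.

Call an operator $O:H^{\ell-\sigma}\to H^{-\sigma}$ *coercive* if, for some $c>0$,

$$\langle(1-\Delta_0)^{\ell/2-\sigma}\eta,\,O\eta\rangle\ge c\|\eta\|_{\ell-\sigma}^2 .\tag{3.2}$$

In that case $O$ and every $POP$ have inverses of norm at most $1/c$, and $\det POP>0$. Moreover $(POP)^{-1}P\to O^{-1}$ strongly (the Lax-Milgram and Céa lemmas). The Appendix proves the following.

**(a)** $N$ is a smooth map from $H^{\ell-\sigma}$ to $H^{-\sigma}$ for $\sigma=2,3,4$. The operator $D(h):H^{\ell-4}\to H^{-4}$ is trace class, and is smooth in $h\in X$ in trace norm.

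**(b)** For each $h_*\in X$ there are a choice of $\Pi$ and a ball $\mathcal X\subset X$ about $h_*$ on which $\hat N'(h)$ is uniformly coercive for $\sigma=3,4$.

**(c)** If $h\in\mathcal X$ and $\xi=\hat N(h)$ lies in $H^{-2}$, then $\|h\|_{\ell-2}\le C(1+\|\xi\|_{-2})$.

We shrink $\mathcal X$ so that these maps and their derivatives are bounded on it.

Integrating (3.2) along a segment gives

$$\|P\hat N(h)-P\hat N(\tilde h)\|_{-3}\ge c\|h-\tilde h\|_{\ell-3}\tag{3.3}$$

for $h,\tilde h\in\mathcal X$ in the range of $P$. This includes the case $P=1$.

Apply the inverse function theorem about $Ph_*$, with the uniform bound $1/c$. It gives a ball $\mathcal Y\subset Y$ about $\hat N(h_*)$, the same for all large $\Lambda$, on which $P\hat N(h)=P\xi$ has a unique solution $h_\Lambda\in\mathcal X$ in the range of $P$. Call the solution for $P=1$ simply $h$. By (3.3),

$$c\|h_\Lambda-Ph\|_{\ell-3}\le\|\hat N(h)-\hat N(Ph)\|_{-3}\to0 ,$$

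so $h_\Lambda\to h$ in $X$.

Now let $F$ be bounded and continuous on $X$. Suppose its support is so close to $h_*$ that, for large $\Lambda$, $P\hat N$ maps it into the ball concentric with $\mathcal Y$ and of half the radius. Changing variables in the finite-dimensional integral (1.4) gives

$$\int F\,d\nu_\Lambda=\mathbb E\Big[F\,|\rho_\Lambda|\,e^{\beta\theta-\mu\mathcal A/T}\Big],\qquad \theta=\langle\xi,\Pi h\rangle-\tfrac12\|\Pi h\|^2,\tag{3.4}$$

$$\rho_\Lambda=\frac{\det PBP}{\det P\hat N'P}=\det\big(1+(P\hat N'P)^{-1}P(D-\Pi)P\big).$$

Here $\mathbb E$ averages over white noise $\xi$ of variance $1/\beta$, which lies in $H^{-2}$ almost surely. The integrand is evaluated at $h_\Lambda$, and is zero if $P\xi\notin\mathcal Y$.

By (a) and (b), the operator added to $1$ in the last determinant is uniformly bounded in trace norm, and it converges in that norm. The integrand of (3.4) is therefore bounded and converges for every $\xi\in Y$. Dominated convergence gives

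$$\int F\,d\nu=\mathbb E\Big[F\,|\rho|\,e^{\beta\theta-\mu\mathcal A/T}\Big],\qquad \rho=\det\big(B\hat N'^{-1}\big),\tag{3.5}$$

where $\rho$ is a Fredholm determinant on $H^{-4}$.

Formulas (3.5) belonging to different $h_*$ or $\Pi$ agree on overlaps, being limits of the same sequence. Since $X$ is separable, they define one locally finite measure on the open set of height functions that the gauge admits. This proves (I), with local convergence meaning convergence on the functions $F$ just described.

## 4. Changing Gauge

Let $\Psi_t$ be a smooth family of gauges. The coordinates of a fixed point of space move with some velocity $(\dot u,\dot s)=(v(u,s),\zeta(u,s))$. The height function of a fixed surface then changes at the rate

$$W(h)=\zeta(u,h)-v(u,h)\cdot\nabla h .\tag{4.1}$$

A dot will denote the derivative at fixed surface, $\dot F=\partial_tF+F'W$. We will derive the Ward identity

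$$\frac d{dt}\int F\,d\nu_t=\int\dot F\,d\nu_t .\tag{4.2}$$

It holds for any $F(t,h)$ that is bounded, has bounded continuous first derivatives, and is supported as in sect. 3. Coercivity is an open condition, so one $\Pi$ and one ball serve for a short interval of $t$.

For the moment we replace $|\rho|$ by the smooth function $\rho$, which makes $\nu_t$ a signed measure. We return to the absolute value below.

### 4.1. Variation of the weight

First take $h$ smooth. Since $N$ is a scalar times the square root of a density,

$$\dot N=\Omega N,\qquad \Omega=-v\cdot\nabla-\tfrac12\,\mathrm{div}\,v ,\tag{4.3}$$

where $v=v(u,h(u))$ and the divergence refers to $d^2u$. The operator $\Omega$ depends on $h$, but it is antisymmetric. The variable (3.1) moves with velocity

$$V\equiv\dot\xi=\Omega\xi+V_1,\qquad V_1=\Pi W-\Omega\,\Pi h .\tag{4.4}$$

Clearly $\dot{\mathcal A}=0$. Also $\theta=\frac12(\|\xi\|^2-\|N\|^2)$, so antisymmetry gives

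$$\dot\theta=\langle\xi,V_1\rangle .\tag{4.5}$$

To find $\dot\rho$, differentiate the identity $\partial_t\hat N+\hat N'W=V$ with respect to $h$:

$$(\hat N')^{\textstyle\cdot}+\hat N'W'=\Omega\hat N'+\mathcal C,\qquad \mathcal C\eta=(\delta_\eta\Omega)\,\xi+\delta_\eta V_1 .\tag{4.6}$$

Here $\delta_\eta$ is the variation of $h$ in the direction $\eta$.

The corresponding equation for $B$ has no such extra term. A fixed physical displacement is represented by a height change with $\dot\eta=W'\eta$, and $B\eta$ then transforms as in (4.3). Thus

$$\dot B+BW'=\Omega B .\tag{4.7}$$

For $\mathcal K=B\hat N'^{-1}$, eqns. (4.6) and (4.7) give

$$\dot{\mathcal K}=[\Omega,\mathcal K]-\mathcal K\,\mathcal C\hat N'^{-1}.$$

For smooth $h$ the operator $\mathcal K-1=(D-\Pi)\hat N'^{-1}$ gains $\ell-1$ derivatives, while $\Omega$ loses one. If $\mathcal K$ is invertible, cyclicity of the trace therefore gives $\mathrm{Tr}\,\mathcal K^{-1}[\Omega,\mathcal K-1]=0$. We conclude that

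$$\dot\rho=-\rho\,\mathrm{Tr}\,\mathcal C\hat N'^{-1}.\tag{4.8}$$

Both sides are entire in $M^2$, and $\mathcal K$ is invertible for large $M^2$ by ellipticity. So (4.8) holds for all $M$.

We must extend these formulas to the surfaces that actually occur. By (c), these lie in $H^{\ell-2}$. On that space $W$ is continuous with values in $X$, and $V$ is continuous with values in $Y$.

The first term of $\mathcal C$ contains $\eta\nabla\xi$ and $\xi\nabla\eta$, so it maps $H^3$ to $H^{-3}$. The second term maps $X$ to $H^{\ell-4}$. Hence $\mathcal C:X\to Y$ is trace class and depends continuously on $h\in H^{\ell-2}$. Traces do not depend on which Sobolev space we use, because the mode basis is orthogonal in all of them. Eqns. (4.4), (4.5) and (4.8) thus extend to $H^{\ell-2}$ by density.

### 4.2. Integration by parts

Let $\mathcal I=F\rho\,e^{\beta\theta-\mu\mathcal A/T}$, regarded as a function of $t$ and $\xi\in Y$. It is bounded, with bounded continuous derivatives, and

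$$\frac d{dt}\mathbb E\,\mathcal I=\mathbb E\big[\partial_t\mathcal I|_\xi\big]=\mathbb E\big[\dot{\mathcal I}-V\cdot\nabla_\xi\mathcal I\big].\tag{4.9}$$

In the last term, replace $V$ by $V_\Lambda=P\Omega P\xi+PV_1$ and integrate by parts in the finitely many modes involved. Since $P\Omega P$ is antisymmetric, both $\langle\xi,P\Omega P\xi\rangle$ and $\mathrm{Tr}\,P\Omega P$ vanish. These are the two terms that could have diverged. What remains is

$$\mathbb E\big[V_\Lambda\cdot\nabla_\xi\mathcal I\big]=\mathbb E\Big[\mathcal I\,\big(\beta\langle P\xi,V_1\rangle-\mathrm{Tr}\,P\mathcal C_\Lambda\hat N'^{-1}P\big)\Big],\tag{4.10}$$

where $\mathcal C_\Lambda$ is $\mathcal C$ with $\xi$ replaced by $P\xi$.

The integrands converge as $\Lambda\to\infty$ and are bounded by $C(1+\|\xi\|_{-2})$, so we may set $P=1$. By (4.5) and (4.8), the right side of (4.10) is then exactly the contribution of $\dot\theta$ and $\dot\rho$ to $\mathbb E\,\dot{\mathcal I}$. Only $\dot F$ survives in (4.9), and this is (4.2).

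### 4.3. Finite changes of gauge

Let $\Sigma$ be a graph of class $X$ in every gauge $\Psi_t$, $0\le t\le1$. Write $h^t$ for the height function of a nearby surface in gauge $t$. The map $(t,h^0)\mapsto h^t$ is continuous on $X$, because composition and inversion of Sobolev diffeomorphisms are continuous [12].

For a smooth function $f$ on $S$, consider

$$d_f=\sum_{j\le\ell-3}\|\nabla^j(h^0-f)\|^2 .$$

After a change of integration variable, $d_f$ is a local integral involving at most $\ell-3$ derivatives of $h^t$. The counting in Appendix A.1 shows that it is smooth in $t$ and $h^t\in X$. By construction $\dot d_f=0$.

Take $F$ to be a smooth function of finitely many $d_f$, supported close to $\Sigma$. Finitely many of the balls of sect. 3 cover the path of $\Sigma$, so (4.2) shows that $\int F\,d\nu_t$ is constant.

These functions $F$ are closed under multiplication and generate the Borel sets near $\Sigma$. So the signed measures agree near $\Sigma$, and hence so do their total variations, which are the measures (3.5). Covering by countably many such neighborhoods proves (II).

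One consequence is an exact form of the tilt identity (4.1) of [2]. Let $\mathcal F(L_x)$ be the free energy on an $L_x\times L$ frame, with the partition function taken per unit normal translation. We may use any Euclidean-invariant confining weight that makes $\mathcal F$ finite and differentiable and keeps the surface a graph under small tilts.

A frame of slope $p$ over an $L\times L$ base has $L_x=L\sqrt{1+p^2}$. By (II), its free energy in the tilted Monge gauge, per unit vertical translation, is

$$\mathcal F\big(L\sqrt{1+p^2}\big)+\tfrac T2\log(1+p^2).\tag{4.11}$$

So at any temperature, the stiffness against uniform tilt exceeds the mechanical tension $\mathcal F'(L)/L$ by exactly $T/A_B$.

## 5. Tension and Correlations

To reach $r$ we must take the thermodynamic limit and connect uniform tilts with small nonzero $q$. We do this order by order in $T$, at fixed $\mu>0$, $\kappa$, $a$ and $M$.

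We work in the gauges (2.1), where $N$ and $B$ depend on $h$ only through $\nabla h$. Let $\mathcal A_0$ be the area of the frame and $\mathcal V$ the signed volume between the surface and the frame plane. We confine the translation mode with the gauge-invariant weight $\exp(-\kappa M^4\mathcal V^2/2T\mathcal A_0)$, which does not affect the other modes.

Choose $h_*=0$ and

$$\Pi(k)=\gamma\Big[\sqrt{\omega^2+\mu k_g^2/\kappa}-\omega\Big]\quad(k\ne0),\qquad \Pi(0)=\gamma M^2 .\tag{5.1}$$

The weight in (3.4) and (3.5) becomes $e^{-\mu\mathcal A_0/T}\rho\,e^{-U/T}$, where

$$U=\mu(\mathcal A-\mathcal A_0)-\kappa\langle N,\Pi h\rangle-\tfrac\kappa2\|\Pi h\|^2+\frac{\kappa M^4\mathcal V^2}{2\mathcal A_0}.\tag{5.2}$$

By (5.1), $U$ has no terms of degree less than three in $\xi$.

Insert a gauge-invariant cutoff function as in sect. 4.3, equal to one near the flat surface. Make its support so small that $|U|\le\epsilon\|\xi\|_{-3}^2$ there. Rescale $\xi$ by $\sqrt T$ and apply Taylor's theorem. The remainders are integrable by Fernique's theorem, which says that a gaussian measure integrates $e^{\epsilon\|\xi\|^2}$ for small $\epsilon$.

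The integrals thus have asymptotic series in $T$, given by Wick's theorem with vertices from $U$ and $\log\rho$. These series do not depend on the cutoff function. By (II), the series for the free energy at $\Lambda=\infty$ does not depend on $\mathbf e$.

Now take $\mathbf e=\hat z$ and the tilted frame $E_pu=(u,\,p\cdot u)$. Let $f_{\Lambda,L}(p)$ be the free energy divided by $L^2$. Appendix A.3 proves the following.

**(d)** Consider any coefficient in the expansion of $f_{\Lambda,L}(p)$, of one of its $p$-derivatives, or of $q^2\langle|h(q)|^2\rangle/L^2$. It is bounded, and differs from its value at $\Lambda=\infty$ by $O(1/\Lambda)$. These bounds are uniform for large $L$, bounded $p$ and bounded $q\neq0$.

We may therefore take $L\to\infty$ and $q\to0$ at fixed $\Lambda$, and remove $\Lambda$ last.

At fixed $\Lambda$ we return to the variable $h$. The same series is then generated by the action

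$$\mu\mathcal A+\tfrac\kappa2\|PN\|^2-T\log\det PBP .$$

This depends on $p$ and $h$ only through the slope $p+\nabla h$. As a functional of the slope it has bounded vertices, since momenta are bounded and $B(0)\ge\gamma M^2$.

The propagator of the slope is also bounded, because $\mu>0$. For $0<|k|\le\Lambda$ it equals

$$\frac{Tk_ak_b}{\gamma^2(\mu k_g^2+\kappa\omega^2)},$$

and it vanishes at $k=0$.

Let $\Gamma^{ab}(q)$ be the sum of the one-particle irreducible diagrams with two slope legs at $p=0$, including the tree term. Then

$$\langle|h(q)|^2\rangle=\frac{A_BT}{q_aq_b\Gamma^{ab}(q)},\qquad \Gamma^{ab}(0)=\frac{\partial^2f_{\Lambda,L}}{\partial p_a\partial p_b}\bigg|_{p=0}.\tag{5.3}$$

The first equation is Dyson's. The second holds because a $p$-derivative inserts a slope leg of zero momentum, and every reducible diagram then contains the vanishing propagator at $k=0$.

In an irreducible diagram every line carries a loop momentum. The discontinuities of the propagators therefore occur on sets of measure zero. The same is true of the projections inside vertices, except for those acting at momentum identically $0$ or $\pm q$, which equal one for small $q$.

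The momentum sums are thus Riemann sums of bounded functions that are continuous almost everywhere. They converge as $L\to\infty$, to limits that do not depend on the shape of the torus. The same argument applies to the vacuum diagrams at any $p$, and the one-loop term has only an integrable logarithm. By dominated convergence, the limit of $\Gamma^{ab}(q)$ is continuous at $q=0$.

Using (d), we conclude that $f(p)=\lim f_{\Lambda,L}(p)$ exists, and that along any direction $\hat q$

$$r=\hat q_a\hat q_b\,\frac{\partial^2f}{\partial p_a\partial p_b}\bigg|_{p=0}.\tag{5.4}$$

It remains to find $f(p)$. At $\Lambda=\infty$ we may replace $\hat z$ by the unit normal to the frame, by (II). Formula (3.5), with the choice (5.1), is also invariant under linear changes of $u$, so we may make $E_p$ an isometry.

We now have an untilted membrane on a torus of area $L^2\sqrt{1+p^2}$. The arguments above apply to this torus too, so its free energy per unit area tends to $\tau=f(0)$. Hence

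$$f(p)=\tau\sqrt{1+p^2}\tag{5.5}$$

at every order. With (5.4) this gives $r=\tau$, which is (III).

## 6. Conclusion

The factor $|\det PBP|$ was written down before any correlation function was computed, and no coefficient in it was adjusted. It contains neither $T$ nor $\mu$ nor $\kappa$. It also serves unchanged if we add any gauge-invariant energy that is continuous on $X$, such as spontaneous curvature or a pressure term.

This does not conflict with the observation in [2] that the counterterm depends on the Hamiltonian. That dependence arises when the grid is itself the physical cutoff, and we have not given a closed formula for such a grid. Our cutoff is the covariant one in (1.2). The condition $m\ge7$ keeps the estimates short and is probably not optimal.

Two questions remain open. We have shown that $\nu$ is locally finite, but not that its total mass is finite without a confining weight. We have also shown $r=\tau$ only order by order. Proving it at a fixed nonzero temperature would require control of $\nu$ uniformly in the size of the frame.

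## Appendix A. Some Estimates

We use the following standard facts about a compact surface [13].

- Multiplication $H^s\times H^t\to H^t$ is bounded if $s>1$ and $|t|\le s$.
- Composition with a smooth function is a smooth map on $H^s$ for $s>1$.
- The inclusion $H^{s+j}\subset H^s$ is trace class if $j>2$.
- The determinant $\det(1+O)$ is an entire function of $O$ in trace norm.
- If $O$ is trace class and $R_\Lambda\to R$ strongly, then $R_\Lambda OP\to RO$ in trace norm.

### A.1. Smoothness

The curvature $K$ is affine in $\nabla^2h$, and $\Phi$ contains $2m$ further derivatives. So $N$ is a finite sum of terms

$$c(u,h,\nabla h)\,\nabla^{j_1}h\cdots\nabla^{j_i}h,\qquad j_1\ge j_2\ge\dots\ge2,\qquad \sum(j-1)\le\ell-1,\tag{A.1}$$

with $c$ smooth. Since $\ell$ is even, $j_2\le\ell/2$.

Let $h\in H^{\ell-\sigma}$ with $\sigma=2,3$ or $4$. The factor of highest order lies in $H^{-\sigma}$. All other factors lie in $H^{\ell/2-\sigma}$, which is contained in $H^\sigma$ because $\ell\ge16$. The product rule now shows that $N$ is smooth, and likewise $\Phi$.

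For $h\in X$ we have $\Phi\in H^{-3}$ and $\nabla\Phi\in H^{-4}$. Eqn. (2.3) then shows that $D:H^4\to H^{-4}$ is bounded and smooth in $h$. The inclusion $H^{\ell-4}\subset H^4$ is trace class, which proves (a).

### A.2. Coercivity and regularity

Write $N(h)=A(h)h+N_1(h)$, where $A(h)h$ collects the terms of (A.1) with $j_1=\ell$. The coefficients of the operator $A(h)$ depend only on $u$, $h$ and $\nabla h$. Both $A$ and $N'$ have the positive principal symbol $g^{1/4}Ja^{2m}k_g^\ell$. This is at least $c_0|k|^\ell$, with one $c_0>0$ for all $h$ near $h_*$.

For a smooth $h_1$ near $h_*$, Gårding's inequality [13] gives

$$\langle(1-\Delta_0)^{\ell/2-\sigma}\eta,\,N'(h_1)\eta\rangle\ge\tfrac12c_0\|\eta\|^2_{\ell-\sigma}-C\|\eta\|^2_{\ell-\sigma-1/2},\tag{A.2}$$

and the same for $A(h_1)$.

Choose $h_1$ so close to $h_*$ that the corresponding operators differ in norm by less than $c_0/16$. Then take $\Pi$ to be a large multiple of the projection on sufficiently many low modes. This absorbs the last term of (A.2) at a cost of $c_0/4$.

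By continuity, on a ball about $h_*$ the operator $\hat N'$ is coercive for $\sigma=3,4$, and $A+\Pi$ is coercive for $\sigma=2,3$. This proves (b). For $h_*=0$ in Monge gauge these operators are diagonal, and the choice (5.1) has the same properties.

The terms of $N_1$ have $j_1\le\ell-1$, so $N_1$ maps $\mathcal X$ boundedly into $H^{-2}$. The equation

$$(A+\Pi)h=\xi-N_1$$

is uniquely solvable both in $X$ and in $H^{\ell-2}$. The two solutions must coincide, which proves (c).

### A.3. Diagrams

Here we need constants independent of $L$. Use units with $a=1$, and let $\langle k\rangle=(1+k^2)^{1/2}$. For $f=\sum f_ke^{ik\cdot u}$ define $|f|_s=\sum\langle k\rangle^s|f_k|$. Then

$$|f\tilde f|_s\le C\,|f|_{|s|}\,|\tilde f|_s$$

for every $L$. The counting of A.1 therefore bounds each Taylor coefficient of $N$ and $D$ in these norms. The bounds involve only $\nabla h$, and for $N'\eta$ only $\nabla\eta$.

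Let $G=(\gamma\omega+\Pi)^{-1}$ and $B_0=B(0)$. From (5.1), since $\mu>0$ and $\Pi$ is bounded,

$$|k|G\le C\langle k\rangle^{1-\ell},\qquad \Pi G\le C\langle k\rangle^{-\ell},\qquad |k|\,|G-B_0^{-1}|\le C\langle k\rangle^{1-2\ell}.\tag{A.3}$$

The $p$-derivatives of these quantities obey the same bounds.

We solve $P\hat N(h)=P\xi$ by iterating $h=GP(\xi-N_{\ge2})$, where $N_{\ge2}$ is the nonlinear part of $N$. By (A.3), the Taylor coefficients of $\nabla h$ and $\Pi h$ are bounded multilinear maps of $\xi$, from $|\cdot|_{-3}$ to $|\cdot|_{\ell-4}$. By (5.2), the coefficients of $U/L^2$ are bounded in $|\xi|_{-3}$ as well. Evaluating on plane waves shows that a vertex with legs $k_i$ has a kernel bounded by $C\prod\langle k_i\rangle^{-3}$.

For the determinant, write

$$\log\frac{\rho_\Lambda(h)}{\rho_\Lambda(0)}=\mathrm{Tr}\big[\log(1+O_1)-\log(1+O_2)\big],$$

$$O_1=P(B-B_0)PB_0^{-1},\qquad O_2=P\big(N'-N'(0)\big)PG .$$

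The Taylor coefficients of $O_1$ and $O_2$ are bounded operators for the norm $|\cdot|_{-4}$. Their difference is

$$O_1-O_2=P\big(N'-N'(0)\big)P\,(B_0^{-1}-G)+P\big(D-D(0)\big)PB_0^{-1}.$$

By (A.3) and A.1, it has the form of a bounded operator times $\langle k\rangle^{-3}$.

Each $O_1^j-O_2^j$ telescopes into products containing one such difference, which we move to the right inside the trace. A vertex of $\log\rho$ is therefore a sum over one internal momentum $k$, with summand at most $C\langle k\rangle^{-3}\prod\langle k_i\rangle^{-3}$. The constant $\log\rho_\Lambda(0)$ gives the Riemann sum for the integral in (2.4), which converges absolutely.

At each order in $T$ there are finitely many connected diagrams, and each line carries the constant $T/\kappa L^2$. As independent momenta take those of the lines outside a spanning tree, together with the internal momenta of the $\log\rho$ vertices. With the normalization in (d), each diagram is a multiple sum $\prod(L^{-2}\sum_k)$ over these momenta. Its summand is bounded by $C\prod\langle k\rangle^{-3}$, which is summable uniformly in $L$.

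Finally, every momentum in the diagram is a fixed integer combination of the independent momenta and $q$. The projections $P$ therefore act as the identity unless some independent momentum exceeds $c\Lambda$. That region contributes $O(1/\Lambda)$, which proves (d).

## References

[1] P. Canham, J. Theor. Biol. **26** (1970) 61; W. Helfrich, Z. Naturforsch. **28c** (1973) 693.

[2] W. Cai, T. C. Lubensky, P. Nelson and T. Powers, "Measure factors, tension, and correlations of fluid membranes," J. Phys. II France **4** (1994) 931.

[3] J.-B. Fournier and C. Barbetta, Phys. Rev. Lett. **100** (2008) 078103; F. Schmid, EPL **95** (2011) 28008.

[4] O. Farago and P. Pincus, J. Chem. Phys. **120** (2004) 2934; O. Farago, Phys. Rev. E **84** (2011) 051914.

[5] H. Shiba, H. Noguchi and J.-B. Fournier, Soft Matter **12** (2016) 2373.

[6] M. E. S. Borelli, H. Kleinert and A. M. J. Schakel, "Derivative expansion of one-loop effective energy of stiff membranes with tension," cond-mat/9806184; S. Dubovsky, R. Flauger and V. Gorbenko, "Effective string theory revisited," arXiv:1203.1054.

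[7] A. A. Slavnov, Nucl. Phys. **B31** (1971) 301; Theor. Math. Phys. **33** (1977) 977.

[8] J. Ambjørn and Y. Makeenko, "The use of Pauli-Villars' regularization in string theory," arXiv:1709.00995.

[9] H. Nicolai, Phys. Lett. **89B** (1980) 341; G. Parisi and N. Sourlas, Nucl. Phys. **B206** (1982) 321.

[10] R. Ramer, J. Funct. Anal. **15** (1974) 166; A. S. Üstünel and M. Zakai, Probab. Theory Relat. Fields **103** (1995) 409.

[11] H. A. Pinnow and W. Helfrich, Eur. Phys. J. E **3** (2000) 149.

[12] D. Ebin and J. Marsden, Ann. Math. **92** (1970) 102.

[13] M. Taylor, *Partial Differential Equations* I–III (Springer, 1996); B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005).
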